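\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{deflem}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{sumprob}{Summability Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ores}{Ores}
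\DeclareMathOperator{\pano}{PanOres}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\title{Panorbital residues and summability\\ on commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For translations $\tau_1,\dots,\tau_r$ of a connected commutative algebraic group in any characteristic, we give a complete obstruction to writing a rational function as $\sum_i(\tau_i-1)\varphi_i$. It consists of orbital residues along divisors and a panorbital residue, whose exact space of values we determine. For one translation of an elliptic curve this is the theorem of Arreche and Babbitt. Their two panorbital residues become $\binom{r+g}{r}$ sums of iterated residues for $r$ independent translations of a simple abelian variety of dimension $g$. On other abelian varieties infinitely many can be needed. As an application, we reduce Hilbert's tenth problem over $\Q$ to the summability of one fixed function on powers of an elliptic curve.
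\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected commutative algebraic group over an algebraically closed field $k$ of arbitrary characteristic, and let $K$ be its function field. A point $\gamma\in G(k)$ acts on $K$ by $(\tau_\gamma f)(x)=f(x+\gamma)$. Fix $s_1,\dots,s_r\in G(k)$, put $\tau_i=\tau_{s_i}$, and let $\Gamma$ be the group generated by the $s_i$.

\begin{sumprob}
For which $f\in K$ are there $\varphi_1,\dots,\varphi_r\in K$ with $f=\sum_i(\tau_i\varphi_i-\varphi_i)$?
\end{sumprob}

\noindent Such an $f$ is called \emph{summable}. Torsion in $\Gamma$ is removed by a trace, and $G$ can be replaced by the identity component of the closure of $\Gamma$ (Lemma~\ref{lem:reduce}). So we lose nothing by assuming, except in that lemma, that
\begin{equation}\label{eq:standing}
G\neq0,\qquad \Gamma \text{ is free on } s_1,\dots,s_r,\qquad \Gamma\text{ is Zariski dense in }G.
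\end{equation}

For one translation in dimension one the answer is known. On $\mathbb G_a$ and $\mathbb G_m$ it goes back to Abramov \cite{Ab}, and Chen and Singer \cite{CS12} expressed it by summing principal parts along orbits. These sums suffice on $\mathbb G_a$, and one more constant is needed on $\mathbb G_m$. On an elliptic curve the analogous \emph{orbital residues} are due to Dreyfus, Hardouin, Roques and Singer \cite{DHRS}. Arreche and Babbitt \cite[Thm.~1.1]{AB}, building on \cite{Ba}, proved that exactly what is missing there is a pair of \emph{panorbital residues}.

In higher dimension, the problem for shifts and $q$-shifts in characteristic zero is solved algorithmically in \cite{CS14,CDF,CDFW}. These papers use partial fractions to isolate one orbit of polar divisors, and then pass to its stabilizer. Abelian varieties have no partial fractions. We know of no earlier residue criterion for abelian varieties of dimension at least two, or for several translations of an elliptic curve.

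We give such a criterion for every pair $(G,\Gamma)$. The orbital residues are again sums of principal parts along orbits, now of divisors (Definition-Lemma~\ref{dl:ores}). The main task is to determine what they miss. Let $g$ be the dimension of the maximal abelian variety quotient of $G$, and $u$ that of its maximal connected unipotent subgroup. The equivariant cohomology group
\[
V=H^1_\Gamma(G,\cO_G)
\]
has dimension $r+g-u$. A \emph{$\Gamma$-quotient} $Q$ of $G$ is, up to a specific isogeny, the quotient by a connected subgroup in which $\Gamma$ is dense (\S\ref{ss:notation4}). It comes with the rank $r_Q$ of the image of $\Gamma$ and with a subspace $V_Q\subseteq V$. For $c=0,1$ we start from a complex with cohomology $\ext V$, and go up through the $\Gamma$-quotients, killing at each $Q$ the cohomology in degrees above $r_Q+c$. This produces complexes $\sM^0_G$ and $\sM^1_G$ and a map $\sM^1_G\to\sM^0_G$ (Definition~\ref{def:M}).

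\begin{theorem}\label{thm:main}
A function $f\in K$ is summable if and only if its orbital residues and its panorbital residue vanish. The panorbital residue induces an isomorphism
\[
\frac{\{f\in K\text{ with vanishing orbital residues}\}}{\{\text{summable }f\in K\}}\ \cong\ P:=\im\bigl(H^r(\sM^1_G)\to H^r(\sM^0_G)\bigr).
\]
In characteristic zero, $P$ depends only on the ordered set of $\Gamma$-quotients, the ranks $r_Q$, and the subspaces $V_Q\subseteq V$. The following hold in every characteristic.
\begin{enumerate}
\item If every non-zero element of $\Gamma$ generates a dense subgroup, or if $G$ is linear, then $P=\ext^rV$ has dimension $\binom{r+g-u}{r}$.
\item If $g\le1$, or if $G$ is an abelian surface, then $P$ is a quotient of $\ext^rV$.
\item If $r=2$, then, with $Q$ running over the $\Gamma$-quotients of rank one, there is an exact sequence
\[
\bigoplus_Q\ext^2V_Q\to\ext^2V\to P\to\bigoplus_Q\ext^3V_Q\to\ext^3V.
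\]
\end{enumerate}
\end{theorem}

Item (1) covers every single translation and every $\Gamma$ in a simple abelian variety. For one translation of $\mathbb G_a$, of $\mathbb G_m$, or of an elliptic curve, it gives the numbers $0$, $1$, $2$ found above.

In general our panorbital residue is defined by an induction rather than by a closed formula. For the abelian varieties in item (1) there is a formula. Choose a representative in each orbit of proper subvarieties, and write each such subvariety $X$ as its representative plus $\sum_in_i(X)s_i$. For $I=\{i_1<\dots<i_q\}\subseteq\{1,\dots,r\}$ put
\begin{equation}\label{eq:formula}
\pano(f,I)=\sum_{X_1\supset\dots\supset X_q}n_{i_1}(X_1)\cdots n_{i_q}(X_q)\,\tr\bigl(\res_{X_1,\dots,X_q}f\bigr)\ \in H^q(G,\cO_G).
\end{equation}
The sum is over flags of irreducible subvarieties with $\codim X_a=a$. The iterated residue $\res$ and the trace $\tr$ are defined in \S\ref{sec:free}.

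\begin{theorem}\label{thm:free}
Let $G$ be an abelian variety, and suppose that every non-zero element of $\Gamma$ generates a dense subgroup. Then $f$ is summable if and only if its orbital residues and all the $\pano(f,I)$ vanish. The $\binom{r+g}{r}$ scalar coordinates of the $\pano(f,I)$ take arbitrary values on functions with vanishing orbital residues.
\end{theorem}

One would like finitely many panorbital residues to suffice in all cases, and the criterion to be algorithmic, as it is for shifts and $q$-shifts. Both hopes fail.

\begin{theorem}\label{thm:negative}
\begin{enumerate}
\item In every characteristic there are pairs $(G,\Gamma)$, with $G$ an abelian fourfold and $r=2$, for which $P$ is infinite-dimensional.
\item Fix an elliptic curve $E:y^2=4x^3-g_2x-g_3$ over $\overline\Q$ without complex multiplication, and a non-torsion point $(x_0,y_0)$. From a polynomial $\Phi$ with integer coefficients one can compute $n\geq 3$ and $s_1,\dots,s_n\in E^n(\overline\Q)$ such that the function
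\[
f=\frac{y_1-y_0}{x_1-x_0}-\frac{y_2-y_0}{x_2-x_0}
\]
on $E^n$ is summable if and only if $\Phi$ has a rational zero. Here $(x_j,y_j)$ are the coordinates on the $j$-th factor.
\end{enumerate}
\end{theorem}

By a recent theorem of OpenAI \cite{OAI}, no algorithm decides whether a polynomial with integer coefficients has a rational zero. Hence the Summability Problem over $\overline\Q$ is undecidable. Nothing else here depends on \cite{OAI}.

Section~\ref{sec:prelim} defines the orbital residues and computes $V$. Section~\ref{sec:free} proves Theorem~\ref{thm:free}. Section~\ref{sec:general}, which is independent of it, proves Theorem~\ref{thm:main} and Theorem~\ref{thm:negative}(1). Section~\ref{sec:app} proves Theorem~\ref{thm:negative}(2).

Several tools are borrowed. The Cousin complex \cite{Ha} takes the place of partial fractions, and the passage to stabilizers is as in \cite{CS14,CDF}. We use Quillen's method for contracting ordered sets \cite{Qu} and Tate's method for killing cycles \cite{Ta}. The induction over $\Gamma$-quotients is modelled on the minimal extension sheaves of combinatorial intersection cohomology \cite{BBFK,BM}.

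\section{Orbital residues and equivariant cohomology}\label{sec:prelim}

\subsection{Reminders and notation}

We write $M_\Gamma=M/\sum_i(\tau_i-1)M$ for the coinvariants of a $k[\Gamma]$-module $M$. Thus $f$ is summable when its class in $K_\Gamma$ is zero. For $\Gamma\cong\Z^r$ the Koszul complex gives $H^n(\Gamma,M)=H_{r-n}(\Gamma,M)$. In particular $H^r(\Gamma,M)=M_\Gamma$, cohomology vanishes above degree $r$ and commutes with direct sums, and a free module has cohomology only in degree $r$. Equivariant sheaf cohomology is denoted by $H^*_\Gamma$. It is the abutment of the Hochschild--Serre spectral sequence $H^i(\Gamma,H^j(G,\cF))$.

The \emph{Cousin complex} $\cC_X$ of a smooth variety $X$ is a flasque quasi-coherent resolution of $\cO_X$ \cite[Ch.~IV]{Ha}. Its term of degree $p$ is the sum, over the points $x$ of codimension $p$, of the local cohomology modules $H^p_x(\cO_X)$, each viewed as a constant sheaf on $\overline{\{x\}}$. It is functorial for smooth pull-back. The global sections of $\cC_G$ form the complex
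\[
C^0=K\xrightarrow{\ d\ }C^1=\bigoplus_{D}K/\cO_{G,D}\xrightarrow{\ d\ }C^2\xrightarrow{\ d\ }\cdots,
\]
where $D$ runs over prime divisors and the first map takes principal parts.

\begin{lemma}\label{lem:reduce}
Let $\Gamma\subset G(k)$ be any finitely generated subgroup, with torsion subgroup $\Gamma_t$ and Zariski closure $S$.
\begin{enumerate}
\item The trace induces an isomorphism $K_\Gamma\cong k(G/\Gamma_t)_{\Gamma/\Gamma_t}$.
\item Let $X$ be an integral torsor under $S$ over a field $F\supseteq k$. A point of $X(\overline F)$ gives an isomorphism $F(X)_\Gamma\otimes_F\overline F\cong\overline F(S^0)_{\Gamma\cap S^0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the normal basis theorem. In (2), $F(X)\otimes_F\overline F$ is the product of the function fields of the components of $X_{\overline F}\cong S_{\overline F}$. These are permuted transitively by $\Gamma$, so Shapiro's lemma applies.
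\end{proof}

Applying (1), and then (2) to the generic fibre of $G\to G/S$, reduces the Summability Problem to the case \eqref{eq:standing} or to the trivial group.

\subsection{Orbital residues}

\begin{deflem}\label{dl:ores}
Let $D$ be a prime divisor with stabilizer $\Gamma_D$. There is a $\Gamma_D$-equivariant isomorphism of $k$-algebras $\widehat\cO_{G,D}\cong k(D)[[t]]$ with $t$ fixed by $\Gamma_D$.

Choose one $D$ in each orbit $\omega$ of prime divisors, and one such isomorphism. Let $c_j(f,D)\in k(D)$ be the coefficient of $t^{-j}$ in $f$. The \emph{orbital residue} of order $j\ge1$ of $f$ at $\omega$ is the finite sum
\[
\ores(f,\omega,j)=\sum_{\gamma\in\Gamma/\Gamma_D}c_j(\tau_\gamma f,D)\ \in k(D)_{\Gamma_D}.
\]
These residues all vanish if and only if $df$ vanishes in $(C^1)_\Gamma$.
\end{deflem}

\begin{proof}
Let $S$ be the closure of $\Gamma_D$. Then $D$ is the preimage of a prime divisor of $G/S$. By Cohen's theorem, the completed local ring of $G/S$ along that divisor is $F[[t]]$ with $k\subseteq F$. Pull back the $S$-torsor $G\to G/S$ to $F[[t]]$, and let $X$ be the special fibre, so that $F(X)=k(D)$. The scheme of isomorphisms from this torsor to $X\times_FF[[t]]$ is smooth and has a point modulo $t$. It therefore has a section, by Hensel's lemma. Completing at the generic point of $X$ gives the isomorphism.

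The last assertion holds because Shapiro's lemma gives $(C^1)_\Gamma=\bigoplus_\omega(K/\cO_{G,D})_{\Gamma_D}$.
\end{proof}

If $\Gamma_D=0$, the orbital residue is simply a function on $D$. Otherwise, by Lemma~\ref{lem:reduce}(2), its vanishing is a summability problem on the group $S^0$, which has smaller dimension than $G$. Theorem~\ref{thm:main} then applies again, and the recursion terminates.

\subsection{The space $V$}

\begin{proposition}\label{prop:V}
We have $H^*_\Gamma(G,\cO_G)=\ext V$ and $\dim V=r+g-u$. In positive characteristic, $u=0$. If $G$ is an abelian variety, the Hochschild--Serre spectral sequence of $\cO_G$ degenerates.
\end{proposition}

\begin{proof}
Write $G$ as an extension of an abelian variety $A$ by $T\times U$, with $T$ a torus and $U$ unipotent.

\emph{The abelian part.} The spectral sequence for $\Gamma$ acting on $A$ is multiplicative. Its second page is $\ext\Gamma^\vee\otimes\ext H^1(A,\cO_A)$, where $\Gamma^\vee=\mathrm{Hom}(\Gamma,k)$. Every class in $H^1(A,\cO_A)$ is represented by a commutative extension of $A$ by $\mathbb G_a$ \cite[VII, no.~17]{Se}. The free group $\Gamma$ lifts to this extension, so the class survives and the sequence degenerates.

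Thus $H^*_\Gamma(A,\cO_A)$ vanishes above degree $r+g$, and $V'=H^1_\Gamma(A,\cO_A)$ has dimension $r+g$. The group law makes $H^*_\Gamma(A,\cO_A)$ a Hopf algebra, so it equals $\ext V'$, even in characteristic two \cite[VII, no.~21]{Se}.

\emph{The torus.} Let $v\in H^n_\Gamma(G,\cO_G)$. Pull back $v$ along addition $G\times Y\to G$, for affine open $Y\subseteq G$. This shows that the translate of $v$ by $a$ is a regular function of $a\in Y$. It equals $v$ for $a\in\Gamma$, and hence for all $a$. So $T$ acts trivially on cohomology. Decomposing the direct image of $\cO_G$ on $G/T$ by characters of $T$, we obtain $H^*_\Gamma(G,\cO)=H^*_\Gamma(G/T,\cO)$.

\emph{The unipotent part.} In characteristic $p>0$, the connected group $G/pG$ has a finite dense subgroup and so is trivial. Multiplication by $p$ is then an isogeny, which forces $U=0$.

In characteristic zero, $U$ is a vector group, and the equivariant torsor $G/T\to A$ has a class $\kappa:U^*\to V'$. A non-zero element of $\ker\kappa$ would give a non-constant $\Gamma$-invariant function on $G/T$. So $\kappa$ is injective. Filter $\cO_{G/T}$ by the degree along $U$. The first page of the resulting spectral sequence is the Koszul complex $\mathrm{Sym}\,U^*\otimes\ext V'$ of $\kappa$. Its cohomology is $\ext(V'/\kappa U^*)$, in filtration degree zero.
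\end{proof}

By Shapiro's lemma the proposition extends to disconnected groups with a dense subgroup $\Gamma\cong\Z^r$.

\section{Free setting}\label{sec:free}

\subsection{Reminders and notation}

In this section $G$ is an abelian variety, and every non-zero element of $\Gamma$ generates a dense subgroup. Every proper subvariety then has trivial stabilizer, so $C^p$ is a free $k[\Gamma]$-module for $p\ge1$. The iterated residue $\res_{X_1,\dots,X_q}f\in C^q$ is obtained from $f$ by applying, for $a=1,\dots,q$, first $d$ and then the projection to the summand of $X_a$.

Let $\sT=\ext k^r\otimes C^\bullet$, with $\ext^qk^r\otimes C^p$ in degree $p-q$. Its differential is
\[
\mathbf d=\partial+\epsilon d,\qquad \partial=\sum_j\iota_j\otimes(\tau_j-1),
\]
where $\iota_j$ is contraction with the $j$-th coordinate and $\epsilon=(-1)^q$. Then $H^n(\sT)=H_\Gamma^{n+r}(G,\cO_G)$. For $p\geq1$ the row $(\ext k^r\otimes C^p,\partial)$ is a resolution of $(C^p)_\Gamma$.

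\subsection{Pinnings and their traces}

\begin{deflem}
There are $\Gamma$-invariant linear maps $\tr:C^p\to H^p(G,\cO_G)$, for $p\geq0$, that send every cocycle to its class. A \emph{pinning} is a choice of such maps and of a representative in each orbit of proper irreducible subvarieties.
\end{deflem}

\begin{proof}
The edge map $H^p(C^\bullet)\to H^p(\sT)$ is injective by Proposition~\ref{prop:V}. The kernel of the surjection $\sT\to(C^\bullet)_\Gamma$ has cohomology only in negative degrees, since its rows with $p\geq1$ are exact. So $H^p(G,\cO_G)$ injects into $(C^p)_\Gamma/d(C^{p-1})_\Gamma$. Take any linear retraction.
\end{proof}

Let $N_i$ multiply the summand of $X$ in $C^p$ by $n_i(X)$ for $p\ge1$, and let $N_i=0$ on $K$. Then \eqref{eq:formula} reads
\[
\pano(f,I)=\tr\bigl(N_{i_q}d\cdots N_{i_2}d\,N_{i_1}d\,f\bigr).
\]
Since $\tau_j$ moves the summand of $X$ to that of $X-s_j$, on $C^p$ with $p\ge1$ we have
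\begin{equation}\label{eq:comm}
N_i\tau_i=\tau_i(N_i-1),\qquad N_i\tau_j=\tau_jN_i\quad(j\ne i).
\end{equation}

\subsection{Panorbital residues and summability}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By \eqref{eq:comm}, $\pano(\tau_jf-f,I)$ is zero if $j\notin I$. If $j\in I$, it is up to sign the expression for $\pano(f,I)$ with $N_j$ deleted. That expression contains $dd$ or $\tr d$, and so vanishes too. Hence all the residues of a summable function vanish.

Now suppose that the orbital residues of $f$ vanish. Then $df$ is a $\partial$-boundary. By exactness of the rows, $f$ extends to a cocycle
\[
y=\sum_Ie_I\otimes y_I\in\sT^0,\qquad y_I\in C^{|I|},\quad y_\emptyset=f,
\]
where the $e_I$ form the standard basis of $\ext k^r$. Conversely, for every cocycle $y\in\sT^0$ the function $y_\emptyset$ has vanishing orbital residues, and it is summable if $y$ is a coboundary.

The trace is an equivariant quasi-isomorphism from $C^\bullet$ to its cohomology. Therefore $[y]\mapsto(\tr y_I)_I$ is an isomorphism
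\[
H^0(\sT)\cong\bigoplus_IH^{|I|}(G,\cO_G).
\]
The right side has dimension $\sum_q\binom rq\binom gq=\binom{r+g}r$. Both assertions of the theorem will follow once we show
\begin{equation}\label{eq:claim}
\pano(f,I)=\pm\tr y_I .
\end{equation}

Let $\sT'\subset\sT$ be the subcomplex that omits $\ext^qk^r\otimes K$ for $q\ge1$. It contains $y$. Put $\delta_i=N_id-dN_i$. By \eqref{eq:comm}, on $\sT'$ we have
\[
N_i\mathbf d-\mathbf dN_i=\epsilon\delta_i-\iota_i\tau_i .
\]
The left side and $\iota_i\tau_i$ anticommute with $\mathbf d$. So $\epsilon\delta_i$ does too, and it induces the same map on $H^*(\sT')$ as $\iota_i\tau_i$.

Apply these operators to $y$ for $i=i_1,\dots,i_q$. Then take the trace of the coefficient of $e_\emptyset$, an operation that kills coboundaries. The operators $\iota_i\tau_i$ give $\pm\tr y_I$. The operators $\epsilon\delta_i$ give $\tr(\delta_{i_q}\cdots\delta_{i_1}f)$, which equals $\pano(f,I)$ because $\tr d=0$ and $dd=0$. This proves \eqref{eq:claim}.
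\end{proof}

\subsection{Basic examples}

\begin{example}
Let $G$ be an elliptic curve and $r=1$, and let $\varpi$ be a non-zero invariant differential. The trace $C^1\to H^1(G,\cO_G)\cong k$ is the sum of the residues against $\varpi$. With representatives $\alpha_\omega$ we get
\[
\pano(f,\{1\})=\sum_\omega\sum_{n\in\Z}n\cdot\res(f\varpi,\alpha_\omega+ns_1),
\]
the residue of order one in \cite{AB}. Their residue of order zero is an invariant linear form on $K$ that is the identity on constants. So it is one choice of $\pano(f,\emptyset)=\tr f$, and Theorem~\ref{thm:free} specializes to their theorem.
\end{example}

\begin{example}
Let $G$ be a product of $g$ complex elliptic curves with Weierstrass functions $\zeta_j$, and let $r=1$. Put $f_j=(\tau_1-1)\zeta_j(z_j)\in K$. The principal parts $y_j$ of the $\zeta_j(z_j)$ are cocycles in $C^1$, and their classes form a basis of $H^1(G,\cO_G)$. Since $df_j=(\tau_1-1)y_j$, the orbital residues of $f_j$ vanish, and \eqref{eq:comm} gives $\pano(f_j,\{1\})=-[y_j]$. So every function with vanishing orbital residues is congruent, modulo summable functions, to a unique linear combination of $1,f_1,\dots,f_g$.
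\end{example}

\section{General setting}\label{sec:general}

\subsection{Reminders and notation}\label{ss:notation4}

We return to an arbitrary pair $(G,\Gamma)$ satisfying \eqref{eq:standing}. A \emph{flat} is a connected closed subgroup $B\subseteq G$ in which $\Gamma\cap B$ is dense. A sum of flats is a flat. So is the identity component of the closure of any subgroup of $\Gamma$.

Let $\Lambda_B$ be the saturation of $\Gamma\cap B$ in $\Gamma$. Its closure $B+\Lambda_B$ has identity component $B$ and meets $\Gamma$ in $\Lambda_B$. The \emph{$\Gamma$-quotient} attached to $B$ is
\[
Q=Q_B=G/(B+\Lambda_B).
\]
It contains the dense free subgroup $\Gamma_Q=\Gamma/\Lambda_B$, of rank $r_Q$. We put $V_Q=H^1_{\Gamma_Q}(Q,\cO_Q)$.

We order the $\Gamma$-quotients by $Q_{B'}\le Q_B$ if $B'\supseteq B$. The least is $0$, the greatest is $G$, and $r_Q$ is strictly increasing. The $\Gamma_Q$-quotients of $Q$ are the $Q'\le Q$. So anything proved for $(G,\Gamma)$ applies also to $(Q,\Gamma_Q)$ when $Q\neq0$.

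Let $\cF$ be a bounded complex of equivariant quasi-coherent sheaves on $Q$. Let $\sC(Q,\cF)$ be the complex of cochains of $\Gamma_Q$ with values in the global sections of Godement's simplicial resolution of $\cF$ \cite{Go}. It computes $H^*_{\Gamma_Q}(Q,\cF)$. Cup product makes $\sA_Q=\sC(Q,\cO_Q)$ a differential graded (dg) algebra and $\sC(Q,\cF)$ a dg module over it. All this is strictly compatible with pull-back.

\emph{In characteristic zero we use smaller algebras instead.} Let $\widetilde Q\to Q$ be the equivariant torsor under the vector group $V_Q^*$ whose class is the identity of $V_Q$ (compare the universal vector extension in \cite[\S10]{De}). Choose a point above the origin. Since $H^0_{\Gamma_Q}(Q,\cO_Q)=k$, pointed equivariant torsors have no automorphisms, so $\widetilde Q$ is functorial in $Q$.

The relative de Rham complex $\Omega_Q$ of $\widetilde Q\to Q$ is an equivariant flat resolution of $\cO_Q$. It contains $\ext V_Q$ as the translation-invariant forms. The class of $v\in V_Q$ in $H^1_{\Gamma_Q}(Q,\Omega_Q)=V_Q$ is $v$, up to a universal sign. By Proposition~\ref{prop:V}, $\ext V_Q\to\sC(Q,\Omega_Q)$ is thus a quasi-isomorphism. In characteristic zero we therefore redefine
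\[
\sA_Q=\ext V_Q\quad\text{with zero differential},
\]
and we replace $\sC(Q,\cF)$ by the naturally quasi-isomorphic $\sA_Q$-module $\sC(Q,\Omega_Q\otimes\cF)$. Compatibility with pull-back is retained.

A dg module is \emph{semi-free} if it has a well-ordered homogeneous basis such that the differential of each basis element involves only earlier ones.

\begin{lemma}\label{lem:LH}
Let $\pi:G\to Q$ be a $\Gamma$-quotient. The map $V_Q\to V$ is injective. Let $w_J\in\sA_G$ be cocycles representing the exterior monomials in a basis of a complement of $V_Q$.
\begin{enumerate}
\item If $\sD$ is a semi-free $\sA_Q$-module, then $H^*(\sA_G\otimes_{\sA_Q}\sD)=\bigoplus_Jw_JH^*(\sD)$.
\item If moreover $\sD\to\sC(Q,\cF)$ is a quasi-isomorphism, then so is $\sA_G\otimes_{\sA_Q}\sD\to\sC(G,\pi^*\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\ker\pi$ and $\Lambda=\Gamma\cap S$, so that $\Lambda$ is dense in $S$. Put $V_S=H^1_\Lambda(S,\cO_S)$. Let $\mathcal R^j$ be the equivariant sheaf on $Q$ associated with $Y\mapsto H^j_\Lambda(\pi^{-1}Y,\cO)$. The torsor $\pi$ becomes trivial after faithfully flat base change. So by Proposition~\ref{prop:V}, $\mathcal R^0=\cO_Q$, and $\mathcal R^j$ is a vector bundle with fibre $\ext^jV_S$ at the origin.

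An invariant section of $\mathcal R^1$ that vanishes at the origin is zero, by density. The Leray spectral sequence therefore gives an exact sequence $0\to V_Q\to V\to V_S$. The last map is onto, because $r+g-u$ is additive in exact sequences.

Hence the $w_J$ form a basis of $\bigoplus_j\mathcal R^j$ at the origin. The locus where they fail to form a basis is closed and $\Gamma_Q$-stable, so it is empty. The projection formula now shows that
\[
\bigoplus_Jw_J\,\sC(Q,\cF)\to\sC(G,\pi^*\cF)
\]
is a quasi-isomorphism for every $\cF$. In particular $\bigoplus_Jw_J\sA_Q\to\sA_G$ is a quasi-isomorphism of right $\sA_Q$-modules. It remains one after tensoring with the semi-free module $\sD$. Both assertions follow.
\end{proof}

A \emph{diagram} $\sD$ consists of a dg $\sA_Q$-module $\sD_Q$ for each $Q$, with transitive $\sA_{Q'}$-linear chain maps $\sD_{Q'}\to\sD_Q$ for $Q'\le Q$. We call $\sD$ \emph{semi-free} if it has well-ordered homogeneous generators $e$, each placed at some $Q(e)$, such that
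\[
\sD_Q=\bigoplus_{Q(e)\le Q}\sA_Q\,e
\]
and $de\in\sD_{Q(e)}$ involves only earlier generators. We then write $\sD_{<Q}\subseteq\sD_Q$ for the submodule on the generators with $Q(e)<Q$.

For $c\in\{0,1\}$, let $\cC_Q^{\le c}$ be the quotient of the Cousin complex by its terms of degree greater than $c$. Define a diagram $\sK^c$ by $\sK_Q^c=\sC(Q,\cC^{\le c}_Q)$. Then
\begin{equation}\label{eq:vanish}
H^n(\sK^c_Q)=0\quad\text{for }n>r_Q+c,
\end{equation}
and $H^n(\sK_G^0)=H^n(\Gamma,K)$. The projection $\sK^1\to\sK^0$ fits into an exact sequence
\begin{equation}\label{eq:les}
H^n(\sK_G^1)\to H^n(\Gamma,K)\xrightarrow{\ d\ }H^n(\Gamma,C^1).
\end{equation}

\subsection{Pinnings and their resulting decompositions}

The next proposition is the geometric heart of the proof. It says that below degree $r+c$ all the cohomology of $\sK^c_G$ is governed by the proper $\Gamma$-quotients.

\begin{proposition}\label{prop:key}
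Let $\sD$ be a semi-free diagram on the $Q<G$, and let $\sD\to\sK^c$ be a quasi-isomorphism at every $Q<G$. Then $H^n(\sD_{<G})\to H^n(\sK^c_G)$ is bijective for $n<r+c$ and injective for $n=r+c$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the ordered set of non-zero flats. Consider any complexes $M(B)$, for $B\in\Pi$, with transitive maps $M(B)\to M(B')$ for $B\supseteq B'$. We write $\operatorname{hocolim}M$ for the total complex of
\[
\cdots\to\bigoplus_{B_0\supsetneq B_1}M(B_0)\to\bigoplus_{B_0}M(B_0).
\]
Chains in $\Pi$ have bounded length, so this construction preserves quasi-isomorphisms.

\emph{Step 1.} The map $\operatorname{hocolim}\bigl(\sA_G\otimes_{\sA_{Q_B}}\sD_{Q_B}\bigr)\to\sD_{<G}$ is a quasi-isomorphism. To see this, filter by the generators. The generator $e$ contributes to the source the tensor product of $\sA_Ge$ with the chains of $\{Q\mid Q(e)\le Q<G\}$. This ordered set has a least element, so it is contractible.

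\emph{Step 2.} For a point $x\in G$ with closure $X$, and a flat $B$, put $\kappa_x(B)=\codim\overline{X+B}$. This is the codimension of the image of $x$ under $\pi:G\to Q=Q_B$. Let $\cC^{[B]}$ be the quotient of $\cC_G$ that retains the summands with $\kappa_x(B)\le c$, and let $C^{[B]}$ be its global sections. Thus $\cC^{[0]}=\cC_G^{\le c}$.

The kernel of $\cC_Q\to\cC_Q^{\le c}$ computes the local cohomology of $\cO_Q$ with supports in the closed sets of codimension greater than $c$. The kernel of $\cC_G\to\cC^{[B]}$ computes that of $\cO_G$ with supports in their preimages. Local cohomology commutes with flat base change, so $\pi^*\cC_Q^{\le c}\to\cC^{[B]}$ is a quasi-isomorphism.

By Lemma~\ref{lem:LH}(2) we obtain quasi-isomorphisms $\sA_G\otimes_{\sA_Q}\sD_Q\to\sC(G,\cC^{[B]})$, natural in $B$. The sheaves in $\cC^{[B]}$ are flasque. Together with Step~1, this identifies the map in the proposition with the map on $\Gamma$-hypercohomology induced by
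\[
\theta:\operatorname{hocolim}C^{[B]}\to C^{[0]}.
\]

\emph{Step 3.} Filter both sides of $\theta$ by the codimension $p$ of $x$. Put
\[
\Pi_x=\{B\in\Pi\mid\kappa_x(B)>c\},
\]
a downward closed subset of $\Pi$. The contribution of $x$ to the source is $H^p_x(\cO_G)$ tensored with the relative chain complex of $(\Pi,\Pi_x)$, with $j$-chains in degree $p-j$. The set $\Pi$ has the greatest element $G$, so it is contractible.

If $p\le c$, then $\Pi_x$ is empty and $\theta$ is a quasi-isomorphism on the contribution of $x$. If $p>c$, then $x$ does not occur in the target. It contributes to the source the cohomology
\begin{equation}\label{eq:contrib}
H^p_x(\cO_G)\otimes\widetilde H_{j-1}(\Pi_x)\qquad\text{in degree }p-j .
\end{equation}

\emph{Step 4.} Let $p>c$. We use the fact that an order-preserving self-map $\sigma$ of an ordered set with $\sigma(B)\ge B$ is homotopic to the identity \cite[\S1]{Qu}.

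Suppose first that $X$ has a non-zero stabilizer in $\Gamma$. The identity component $B_x$ of its closure is a non-zero flat with $X+B_x=X$. So $B_x\in\Pi_x$, and $B\mapsto B+B_x$ maps $\Pi_x$ into itself. The image has the least element $B_x$. Hence $\Pi_x$ is contractible and \eqref{eq:contrib} vanishes.

Suppose next that the stabilizer is zero. Let $B^*$ be the largest flat that stabilizes $\overline{X+B}$. Then $B\subseteq B^*$ and $\overline{X+B^*}=\overline{X+B}$, and $B\mapsto B^*$ is order-preserving and idempotent. So $\Pi_x$ is homotopy equivalent to its subset of flats with $B=B^*$.

Along a chain of such flats the irreducible varieties $\overline{X+B}$ increase strictly. They are all larger than $X$, because $\Gamma\cap B\neq0$ does not stabilize $X$. Their codimensions thus lie between $c+1$ and $p-1$, and the chain has at most $p-c-1$ elements. So \eqref{eq:contrib} vanishes unless $j\le p-c-1$, that is, unless $p-j\ge c+1$.

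\emph{Step 5.} The shifted cone $\operatorname{cone}(\theta)[-1]$ therefore has a finite filtration whose graded pieces have cohomology only in degrees $\ge c+1$. Only points with zero stabilizer contribute, so these cohomology modules are free over $k[\Gamma]$. Hence the $\Gamma$-hypercohomology of $\operatorname{cone}(\theta)[-1]$ vanishes below degree $r+c+1$. The long exact sequence gives the result.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $\sL$ be a dg $\sA_Q$-module and $m\in\Z$. By successively adjoining free generators of degree $\ge m$ we can obtain a module $\sL'\supseteq\sL$ such that $H^n(\sL)\to H^n(\sL')$ is bijective for $n\le m$, and $H^n(\sL')=0$ for $n>m$.
\end{lemma}

\begin{proof}
Adjoin generators whose differentials represent a homogeneous basis of $H^{>m}(\sL)$. Recall that $H^*(\sA_Q)=\ext V_Q$ is $k$ in degree zero and vanishes in negative degrees. So the quotient of the new module by $\sL$ has no cohomology below degree $m$, and its $H^m$ maps isomorphically to $H^{m+1}(\sL)$. Hence $H^{\le m}$ is unchanged, while the old $H^{>m}$ maps to zero. Repeat this step countably many times and take the union.
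\end{proof}

\begin{definition}\label{def:M}
For $c\in\{0,1\}$, define a semi-free diagram $\sM^c$ by induction on $r_Q$. At $Q=0$ it has one closed generator $1$, of degree zero. For $Q\ne0$, obtain $\sM_Q^c$ from $\sM^c_{<Q}$ by the construction of Lemma~\ref{lem:kill} with $m=r_Q+c$.

Define $\rho:\sM^1\to\sM^0$ by $\rho(1)=1$ and by induction on the other generators $e$. This is possible because $\rho(de)$ is a cocycle of degree greater than $r_{Q(e)}$, and hence a coboundary. Put
\[
P^n=\im\bigl(\rho:H^n(\sM^1_G)\to H^n(\sM^0_G)\bigr),\qquad P=P^r.
\]
\end{definition}

This definition uses only the algebras $\sA_Q$ and the integers $r_Q$. In characteristic zero it is linear algebra in the exterior algebras of the subspaces $V_Q\subseteq V$. Theorem~\ref{thm:all} will show that $P^n$ does not depend on the choices made.

\begin{deflem}\label{dl:pin}
For $c\in\{0,1\}$ there are a semi-free diagram $\sN^c$ and a morphism
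\[
\phi^c:\sM^c\oplus\sN^c\to\sK^c,\qquad\phi^c(1)=1,
\]
such that $\phi^c$ is a quasi-isomorphism at every $Q$, and every generator $e$ of $\sN^c$ has degree at least $r_{Q(e)}+c$. A \emph{pinning} of $(G,\Gamma)$ is a choice of $(\sN^0,\phi^0)$.
\end{deflem}

\begin{proof}
At $Q=0$ take $\sN^c_0=0$. Let $Q\ne0$ and $m=r_Q+c$, and suppose that everything has been constructed below $Q$. By Proposition~\ref{prop:key} for $(Q,\Gamma_Q)$, the map $\sM^c_{<Q}\oplus\sN^c_{<Q}\to\sK^c_Q$ is bijective on $H^{<m}$ and injective on $H^m$.

Adjoin to $\sN^c_{<Q}$ closed generators of degree $m$, and send them to cocycles representing a basis of the cokernel on $H^m$. The map is now bijective on $H^{\le m}$. Apply Lemma~\ref{lem:kill} to the enlarged second summand to obtain $\sN^c_Q$.

By \eqref{eq:vanish}, the map extends successively over the remaining generators of $\sM_Q^c$ and $\sN^c_Q$, since their differentials have degree greater than $m$. The extension is bijective on $H^{\le m}$, and neither side has cohomology above degree $m$.
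\end{proof}

\subsection{Panorbital residues and summability}

\begin{definition}
A pinning gives a decomposition
\[
K_\Gamma=H^r(\sK^0_G)\cong H^r(\sM^0_G)\oplus H^r(\sN^0_G).
\]
The \emph{panorbital residue} $\pano(f)$ of $f\in K$ is the component of its class in $H^r(\sM^0_G)$.
\end{definition}

We describe the classes with vanishing orbital residues in all degrees at once.

\begin{theorem}\label{thm:all}
For every $n$, the map $\phi^0$ induces an isomorphism
\[
P^n\ \cong\ \ker\bigl(d:H^n(\Gamma,K)\to H^n(\Gamma,C^1)\bigr),
\]
which is independent of the pinning.
\end{theorem}

\begin{proof}
Let $\psi:\sM^1\oplus\sN^1\to\sK^0$ be any morphism of diagrams with $\psi(1)=0$. We claim that $\psi$ is null-homotopic. Put $h(1)=0$. Let $e$ be another generator, and suppose that $dh+hd=\psi$ holds on the earlier ones. Then $\psi(e)-h(de)$ is a cocycle in $\sK^0_{Q(e)}$ of degree at least $r_{Q(e)}+1$. By \eqref{eq:vanish} it is a coboundary, and we take $h(e)$ to be a primitive. This proves the claim.

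Consequently the composite of $\phi^1$ with $\sK^1\to\sK^0$ is homotopic to the morphism that equals $\phi^0\rho$ on $\sM^1$ and zero on $\sN^1$. Since $\phi^1$ is a quasi-isomorphism, \eqref{eq:les} shows that the kernel in the statement is $\phi^0(P^n)$. The map $\phi^0$ is injective on $H^n(\sM_G^0)$. Finally, the claim also shows that $\phi^0\rho$ is independent of the pinning up to homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=r$ in Theorem~\ref{thm:all}. By Definition-Lemma~\ref{dl:ores}, the kernel there consists of the classes of functions with vanishing orbital residues. The inverse of $\phi^0$ on this kernel is $\pano$. This proves the criterion and the isomorphism. The assertion about characteristic zero was noted after Definition~\ref{def:M}.

Suppose that $\dim V_Q\le r_Q+c$ for all $Q<G$. Then no generator other than $1$ is adjoined below $G$, so $\sM^c_{<G}=\sA_G$ and $H^r(\sM_G^c)=\ext^rV$.

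In item (1) this hypothesis holds for both values of $c$. Indeed, either $0$ is the only $\Gamma$-quotient below $G$, or every $Q$ is linear and Proposition~\ref{prop:V} applies. In item (2) it holds for $c=1$, since the abelian part of every $Q<G$ has dimension at most one. This proves (1) and (2).

Let $r=2$. For $Q$ of rank one we have $\sM^c_{<Q}=\sA_Q$. The connecting map therefore identifies $H^n(\sM^c_Q/\sA_Q)$ with $\ext^{n+1}V_Q$ for $n\ge1+c$, and this group is zero for $n<1+c$. Moreover,
\[
\sM^c_{<G}/\sA_G=\bigoplus_{r_Q=1}\sA_G\otimes_{\sA_Q}(\sM^c_Q/\sA_Q),\qquad H^2(\sM^c_{<G})=H^2(\sM^c_G).
\]
Let $W_Q$ be a complement of $V_Q$ in $V$. Lemma~\ref{lem:LH}(1) gives exact sequences
\begin{gather*}
0\to\ext^2V\to H^2(\sM_G^1)\to\bigoplus_Q\ext^3V_Q\to\ext^3V,\\
\bigoplus_Q\ext^2V_Q\to\ext^2V\to H^2(\sM_G^0)\to\bigoplus_Q\bigl(\ext^3V_Q\oplus W_Q\otimes\ext^2V_Q\bigr).
\end{gather*}
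The morphism $\rho$ maps the first sequence to the second. It is the identity on $\ext^2V$, and it is the inclusion on each $\ext^3V_Q$, by naturality of the connecting map at $Q$. Passing to its image on $H^2$ gives (3).
\end{proof}

\subsection{Basic examples}

\begin{example}
Let $G=E_1\times E_2$, with $E_1$ and $E_2$ non-isogenous elliptic curves. Let $\Gamma$ be generated by one non-torsion point on each factor. The $\Gamma$-quotients of rank one are $E_1$ and $E_2$, and $V=V_{E_1}\oplus V_{E_2}$. Theorem~\ref{thm:main}(3) gives $P=V_{E_1}\otimes V_{E_2}$. So four panorbital residues are needed, whereas two independent translations of a simple abelian surface need six.
\end{example}

\begin{example}[Proof of Theorem~\ref{thm:negative}(1)]
Let $A$ be an abelian surface with a point $s$ that generates a dense subgroup. For instance, take $A=E^2$ and let $s$ be a pair of points independent over $\mathrm{End}(E)$. Let $G=A^2$ and $\Gamma=\Z(s,0)+\Z(0,s)$.

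For coprime integers $a,b$, the subgroup $\{(az,bz)\mid z\in A\}$ is a flat. Its $\Gamma$-quotient has $r_Q=1$ and $\dim V_Q=3$. There are infinitely many such flats, so $\bigoplus_Q\ext^3V_Q$ is infinite-dimensional. Since $\ext^3V$ is finite-dimensional, Theorem~\ref{thm:main}(3) shows that $P$ is infinite-dimensional.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Relations among the classes from $V$}

Restriction to the generic point gives an algebra homomorphism $\ext V\to H^*(\Gamma,K)$. Its image in degree $r$ consists of classes with vanishing orbital residues. We determine which of them are summable.

\begin{theorem}\label{thm:kernel}
In characteristic zero, the kernel of $\ext V\to H^*(\Gamma,K)$ is the ideal $\mathfrak I$ generated by the spaces $\ext^{r_Q+1}V_Q$, for all $\Gamma$-quotients $Q$.
\end{theorem}

\begin{proof}
The kernel contains $\mathfrak I$ by \eqref{eq:vanish}. By Definition-Lemma~\ref{dl:pin}, it equals the kernel of $\ext V\to H^*(\sM^0_G)$.

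Give $\sA_Q=\ext V_Q$ a second grading, called the excess, concentrated in degree zero. The construction of $\sM^0$ can be carried out with generators that are homogeneous for the excess, so that $d$ lowers the excess by one. The generator $1$ has excess zero. By induction, every other generator has positive excess.

The part of $\sM^0_G$ of excess zero is thus $\ext V$. The coboundaries in it form the ideal generated by the elements $de$ with $e$ of excess one. Each such $de$ lies in $\ext^{>r_Q}V_Q$ for $Q=Q(e)$, and so belongs to $\mathfrak I$.
\end{proof}

In particular $V\to H^1(\Gamma,K)$ is injective, since $r_Q\geq1$ for $Q\neq0$.

\subsection{Summability and Hilbert's tenth problem}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(2)]
\emph{The translations.} By introducing new variables, turn $\Phi=0$ into a system of equations of degree at most two, and then homogenize. This gives integral quadratic forms $F_1,\dots,F_\ell$ in variables $v_3,\dots,v_n$. They have a common rational zero with $v_3\ne0$ if and only if $\Phi$ has a rational zero. Add two variables $v_1,v_2$ and the form $F_0=v_1^2+v_2^2-v_3^2$.

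Let $\beta_0,\dots,\beta_m$ be the following integral bilinear forms in $(\gamma,h)\in\Z^n\times\Z^n$:
\begin{itemize}
\item the form $\beta_0=\gamma_1h_1+\gamma_2h_2-\gamma_3h_3$;
\item for $1\le l\le\ell$, a form $\beta_l$ not involving the first two coordinates, with $\beta_l(v,v)=F_l(v)$;
\item the forms $\gamma_ih_j-\gamma_jh_i$ for $i<j$.
\end{itemize}

Extend $a_0=(x_0,y_0)$ to $\Z$-independent points $a_0,\dots,a_m\in E(\overline\Q)$. They can be found by search. Indeed, $E(\overline\Q)$ has infinite rank \cite{FJ}, and independence can be certified by approximating the determinant of the N\'eron--Tate pairing. With $e_1,\dots,e_n$ the standard basis of $\Z^n$, put
\[
\beta=\sum_l\beta_l\,a_l,\qquad s_i=\bigl(\beta(e_i,e_1),\dots,\beta(e_i,e_n)\bigr)\in G:=E^n .
\]

View $h\in\Z^n$ as a homomorphism $G\to E$. Since $E$ has no complex multiplication, all homomorphisms arise in this way. We have $h(\sum_i\gamma_is_i)=\beta(\gamma,h)$. For non-zero $\gamma$ and $h$, this point is torsion only if it is zero. It is zero exactly when $\gamma$ and $h$ are proportional common zeros of $F_0,\dots,F_\ell$. It follows that the $s_i$ are independent and generate a dense subgroup $\Gamma$, which we identify with $\Z^n$. Note also that $\beta(e_1,e_1)=\beta(e_2,e_2)=a_0$.

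\emph{A splitting of $V$.} A solution of the Summability Problem over $\C$ specializes to one over $\overline\Q$, so we may take $k=\C$. Let $\zeta$ be the Weierstrass zeta function of $E$, and choose lifts $\hat a_l\in\C$ of the $a_l$. For $a=\sum_lm_la_l$ put
\[
Z_a(z)=\zeta\Bigl(z+\sum_lm_l\hat a_l\Bigr)-\zeta(z)-\sum_lm_l\zeta(\hat a_l)\ \in\C(E).
\]
The addition formula gives $Z_{a_0}=\frac12\frac{y-y_0}{x-x_0}$.

The map $a\mapsto Z_a$ is a cocycle of the group $\Lambda=\sum_l\Z a_l$. Its principal part is the coboundary of the principal part $1/z$ at the origin. So it is the restriction of a class $\xi\in H^1_\Lambda(E,\cO_E)$ with non-zero image in $H^1(E,\cO_E)$.

Let $\xi_h=h^*\xi\in V$. For $h\neq0$, its image in $H^1(\Gamma,K)$ is the cocycle $\gamma\mapsto Z_{\beta(\gamma,h)}(h(z))$. The image of $\xi_h-\sum_jh_j\xi_{e_j}$ is then the coboundary of
\[
\zeta(h(z))-\sum_jh_j\zeta(z_j)\in K.
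\]
Since $V\to H^1(\Gamma,K)$ is injective, $\xi_h$ is linear in $h$. Thus $V=\Gamma^\vee\oplus W$, where $W\cong\C^n$ has the basis $\xi_{e_1},\dots,\xi_{e_n}$.

Let $B$ be a flat and $Q=Q_B$. If $h$ vanishes on $B$, then $h(\Lambda_B)$ is torsion and hence zero. So $h$ factors through $Q$, and $\xi_h\in V_Q$. Let $W_Q$ be the span of these $\xi_h$. A dimension count gives $V_Q=\Gamma_Q^\vee\oplus W_Q$.

\emph{The criterion.} The ideal $\mathfrak I$ is therefore homogeneous for the bigrading of $\ext V=\ext\Gamma^\vee\otimes\ext W$. Consider the component
\[
\ext^{n-1}\Gamma^\vee\otimes W=\Gamma\otimes W=\C^n\otimes\C^n .
\]
Since $\ext^{r_Q+1}\Gamma_Q^\vee=0$, the part of $\mathfrak I$ in this component is $\sum_B\Lambda_B\otimes W_{Q_B}$. This is the span of the $\gamma\otimes h$ with $\beta(\gamma,h)=0$. Indeed, every such pair occurs for the flat $B$ that is the identity component of the closure of $\Z\gamma$. So the part of $\mathfrak I$ in this component is
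\[
\Sigma=\operatorname{span}\{v\otimes v\mid v\in\Q^n,\ F_0(v)=\dots=F_\ell(v)=0\}.
\]

Up to a universal sign, the image of $\gamma\otimes h$ in $H^n(\Gamma,K)=K_\Gamma$ is the value of the cocycle $\xi_h$ at $\gamma$. So $e_1\otimes e_1-e_2\otimes e_2$ maps to $\pm\bigl(Z_{a_0}(z_1)-Z_{a_0}(z_2)\bigr)=\pm f/2$. By Theorem~\ref{thm:kernel},
\[
f\text{ is summable}\iff e_1\otimes e_1-e_2\otimes e_2\in\Sigma .
\]

Suppose that $\Phi$ has no rational zero. Then every common rational zero $v$ of the $F_l$ has $v_3=0$, and $F_0(v)=0$ forces $v_1=v_2=0$. So $e_1\otimes e_1-e_2\otimes e_2\notin\Sigma$.

Suppose that $\Phi$ has a rational zero. Then $F_1,\dots,F_\ell$ have a common rational zero $w=(0,0,1,w_4,\dots,w_n)$. The four vectors $w\pm e_1$ and $w\pm e_2$ are common zeros of all the $F_l$. Hence $\Sigma$ contains
\[
\sum_\pm(w\pm e_1)^{\otimes2}-\sum_\pm(w\pm e_2)^{\otimes2}=2(e_1\otimes e_1-e_2\otimes e_2).\qedhere
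\]
\end{proof}

\end{document}
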